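# Routing Past a Vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrijver proved that, for every fixed $k$, the directed $k$ disjoint paths problem is solvable in polynomial time on planar digraphs, and more generally on every fixed orientable surface. We show that this does not extend to all proper minor-closed classes. There is a constant $h$ such that the problem with 15 terminal pairs has no polynomial algorithm on $K_h$-minor-free digraphs, unless $\mathsf{FPT}=\mathsf{W}[1]$. Under the Exponential Time Hypothesis, it has no algorithm running in time $N^{o(\log N/\log\log N)}$ on such digraphs with $N$ vertices. Our instances consist of a plane digraph and a single vortex of bounded width.

## 1 Introduction

In Directed $k$-Disjoint Paths, or $k$-DDP, we are given a digraph and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. We ask for pairwise vertex-disjoint directed paths, the $i$th running from $s_i$ to $t_i$. Throughout, minors and embeddings refer to the underlying undirected graph.

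Is $k$-DDP polynomial, for every fixed $k$, on every class that excludes a minor? We answer this question in the negative, under standard complexity assumptions.

### 1.1 Some history

The undirected problem is polynomial for every fixed $k$, by a theorem of Robertson and Seymour [9]. Fortune, Hopcroft, and Wyllie [4] proved that 2-DDP is NP-complete, and that $k$-DDP is polynomial on acyclic digraphs. Schrijver [11] gave a polynomial algorithm for planar digraphs and extended his method to orientable surfaces [12]. Later, Cygan, Marx, Pilipczuk, and Pilipczuk [2] showed that the planar case is fixed-parameter tractable in $k$.

Slivkins [13] proved W[1]-hardness in $k$ on acyclic digraphs. Kawarabayashi, Lorenz, Milani, and Stegemann [7] showed that this persists when an acyclic grid is excluded as a butterfly minor. Both results need an unbounded number of paths.

### 1.2 Directed paths in minor-closed classes

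By the Graph Minors Structure Theorem [10], graphs excluding a minor are built from embedded graphs by adding apices and vortices and taking clique-sums. Curticapean and Xia [1] showed that a single vortex makes counting perfect matchings hard. Their reduction rests on algebraic cancellation, which is not available for a decision problem. To our knowledge, no superpolynomial lower bound was known for $k$-DDP with fixed $k$ on any proper minor-closed class.

### 1.3 Our main result

**Theorem 1.1.** *There is a constant $h$ such that 15-DDP on $K_h$-minor-free digraphs with $N$ vertices*

1. *has no polynomial algorithm, unless $\mathsf{FPT}=\mathsf{W}[1]$, and*
2. *has no algorithm running in time $N^{o(\log N/\log\log N)}$, unless the Exponential Time Hypothesis fails.*

Thus neither the result of [11] nor that of [2] extends to all proper minor-closed classes. Both bounds come from one reduction.

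**Theorem 1.2.** *There are a constant $w$ and an algorithm with the following specification. The input is a CNF formula $\Phi$ with $n\ge2$ variables and an integer $b\in[n]$. In time*
$$\big(|\Phi|\cdot 2^b\cdot n^{\lceil n/b\rceil}\big)^{O(1)}$$
*the algorithm outputs an instance of 15-DDP that is solvable if and only if $\Phi$ is satisfiable. Its digraph is planar with one vortex of width at most $w$.*

### 1.4 Our approach

We build a *relay*, a gadget that transmits $n$ bits from its left side to its right side. Paths that visit the gadget later can read these bits through *ports*, but cannot use the ports as shortcuts. There are three ingredients.

1. Two paths that must cross can do so only in the vortex. On their way there they pass between two smaller relays, and this transfers all bits from one relay to the other.
2. Two such crossings protect one new port. By itself, this gives relays of size exponential in $n$.
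3. A group of $b$ bits can be stored as the choice of one among $2^b$ parallel arcs. Converting between this form and $b$ ports takes only $O(b^2)$ visits to the vortex. So $b$ new bits cost a factor $n^{O(1)}$ and an additive term $n^{O(1)}2^b$.

Several tools are borrowed. The description of planar routings by words in a free group is Schrijver's [11]. Controlling switches by paths that run in opposite directions goes back to [4]. The replacement of vertices by bidirected grids is noted in [2]. Repeating a test until monotone values stabilize is a device of Lokshtanov, Marx, and Saurabh [8].

## 2 Definitions and preliminary results

### 2.1 Networks

A graph is *planar with one vortex of width at most $w$* if it is the union of graphs $G_0$ and $G_1$ as follows. The graph $G_0$ is drawn in a disk. The common vertices $v_1,\dots,v_s$ of $G_0$ and $G_1$ lie on the boundary in this order. Finally, $G_1$ has a path decomposition $(X_1,\dots,X_s)$ of width at most $w$ with $v_i\in X_i$.

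**Proposition 2.1** (Joret and Wood [6]). *Such a graph has no clique minor of order greater than $48(w+1)+5$.*

A *network* is a digraph, possibly with loops and parallel arcs, whose vertices are drawn above a horizontal line, the *ground*. Arcs may run underground, and they cross only there. They may also have loose ends. The *load* is the maximum number of underground portions of arcs that meet one vertical line. Every vertex is a *room* or a *post*, and it is a room unless we say otherwise.

We color arcs with R or L, or leave them blank. A colored arc is *used*. Relative to a direction of travel, an arc is forward, with sign $+$, or backward, with sign $-$. A used arc carries a letter of the free group on $\{r,\ell\}$:

| | forward ($+$) | backward ($-$) |
|---|---|---|
| R | $r$ | $r^{-1}$ |
| L | $\ell^{-1}$ | $\ell$ |

A blank arc carries $1$. Each letter has the sign of its column, so each word has a *sign word*. A word is *positive* if it has only the letters $r$ and $\ell$. A positive word is determined by its sign word. The *content* of a group element is its pair of exponent sums in $r$ and $\ell$. Lengths, prefixes, and sign words of group elements refer to reduced words.

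**Definition 2.2** (Routing). A *routing* is a partial coloring such that, at every vertex, the product of the letters in cyclic order is $1$. Here the direction of travel is away from the vertex. In addition, at most two arcs are used at each post.

A *cable* is an ordered list of arcs running side by side, together with a direction of travel. Its *value* is the product of its letters. Cables that travel from left to right are read from top to bottom.

For a positive word $U$, a cable of *type $U$* has one arc for each letter of $U$, with the sign of that letter. It is *proper* if its value is $U$. A *trunk* is a cable of type $r^5\ell^{10}$. We freely reorder the arcs of a cable while it is underground.

**Lemma 2.3.** *Consider a network of load $d$ whose only loose ends are those of an input trunk and an output trunk, placed on the ground. In polynomial time one can construct an instance of 15-DDP that is solvable if and only if the network has a routing with both trunks proper. Its digraph is planar with one vortex of width at most $2d+15$.*

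*Proof.* Replace each room of degree $q$ by a bidirected $q\times q$ grid, attaching its arcs in order to distinct vertices of one side. Place a vertex at every loose end and wherever an arc meets the ground.

The sources are the loose tails of the five forward input arcs and the ten backward output arcs. For the first five sources, add five sinks, each with arcs from the heads of all forward output arcs. For the other ten, add ten sinks, each with arcs from the heads of all backward input arcs.

A cyclic word is trivial if and only if its letters admit a noncrossing pairing into inverse pairs. At a room, such a pair consists of an entering arc and a leaving arc of the same color. Every noncrossing pairing is realized by disjoint paths in the grid. So a routing gives disjoint monochromatic paths and cycles, and the paths yield a solution. Conversely, color the first five paths of a solution R and the others L. Their subpaths in each grid give a noncrossing pairing.

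The vortex consists of the underground arcs and the sinks with their arcs. The bag of a ground vertex $v$ contains $v$, all sinks, and both ends of every underground arc whose span contains $v$. ∎

### 2.2 Filters and chords

A set $\mathcal A$ of words *admits* a group element $g$ if the sign word of $g$ is a subsequence of the sign word of some member of $\mathcal A$.

**Lemma 2.4** (Filters). *For every finite nonempty $\mathcal A$ there is a plane sequence of cables, consecutive ones joined by a room, that can be routed with value $g$ if and only if $\mathcal A$ admits $g$.*

*Proof.* All cables of such a sequence have the same value. A single cable can have value $g$ exactly when the sign word of $g$ is a subsequence of its own sign word.

Let $K$ exceed all lengths in $\mathcal A$. For every sign word $z_1\cdots z_p$ with $p\le K$ that is not admitted, take a cable with sign word
$$\bar z_1^K\,z_1\,\bar z_2^K\,z_2\cdots z_{p-1}\,\bar z_p^K,$$
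where the bar reverses a sign. Greedy matching shows that this word does not contain $z_1\cdots z_p$ as a subsequence. It also shows that it contains every word of length at most $K$ that avoids $z_1\cdots z_p$. Every word that is not admitted contains a non-admitted subsequence of length at most $K$, so these cables suffice. ∎

We call this gadget a *filter for $\mathcal A$*, and we allow filters as members of cables. We will use the following observation.

> (NC) Suppose that the values of the members of a cable contain at most $\lambda$ minus signs in total, and that their product has $\ell$-exponent $\lambda$. Then all these values are positive, so no cancellation occurs.

A *chord* of a room joins two of its corners, that is, two gaps between consecutive arcs. Its *value* is the product of the letters on one side of it. We can require this value to be admitted by $\mathcal A$: split the room along the chord and join the two parts by a filter. This works simultaneously for noncrossing chords, which may share corners. We therefore treat chords as constraints on the unsplit room.

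A *fan* is a list of parallel arcs of the same direction, numbered from $0$. Its *gap $y$* is the corner just after arc $y$.

A *port* of a gadget is a pair of consecutive loose arcs on its upper boundary, an *entry* and an *exit*. It is *rightward* if the entry comes first from left to right, and *leftward* otherwise. It is *sealed* in a routing if both arcs are blank or both have the same color. Seen from outside, a sealed port behaves like a single arc. The loose arcs of ports that we never attach are deleted.

## 3 Combinatorial results

### 3.1 Descending into a valley

**Definition 3.1** (Valley). Let $\mathcal T$ be a nonempty set of pairs $(U,V)$ of positive words, called *transitions*. All these words have the same content $(\rho,\lambda)$ and length $m=\rho+\lambda\ge3$. The words $U$ agree in their first letter and in their last letter, and so do the words $V$. The first letters of $U$ and $V$ differ.

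A *valley* for $\mathcal T$ has a room $Q$ with an incoming cable on its left, an outgoing cable on its right, and a *shaft* below it. The shaft is read from left to right, with upward as the direction of travel. From top to bottom it has the following parts, separated by rooms.

- A filter for $\{U^{-1}V:(U,V)\in\mathcal T\}$.
- Any number of *levels*. A level has a set of *exempt* transitions. It contains a filter admitting all words shorter than $2m$ and the words $U^{-1}V$ of its exempt transitions. Beside the filter it has a left *bypass*, a right bypass, or both. A bypass is a port of the neighboring gadget, attached to the rooms above and below the level. It is directed like the first, respectively last, letter of $U^{-1}V$.
- A bottom room with underground loops. For all $i,j\in[m]$ and both directions, one loop joins position $i$ on the left to position $j$ on the right.

A valley may have a *companion*. This consists of one arc leaving $Q$ just below the outgoing cable, followed by a fan of arcs entering $Q$, all above the shaft.

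A left bypass must be a rightward port if $U$ ends in $r$, and a leftward port otherwise. The same holds for a right bypass and $V$. We also use mirror images of valleys.

A valley is *ready* in a routing if its bypasses are sealed and its companion fan, if present, has exactly one used arc, colored R.

**Lemma 3.2.** *Let a ready valley have incoming value $U$ and outgoing value $V$. Suppose that $U$ is positive, with the prescribed content and first letter. Suppose that $V$ is admitted by a set $\mathcal A$ such that*

*(a) every admitted sign word with at least $\rho$ plus signs and $\lambda$ minus signs starts with the sign opposite to the first sign of $U$, and*

*(b) if there is a companion, no admitted sign word of length $m+1$ ends in $+$.*

*Then $(U,V)\in\mathcal T$, and the companion arc, if present, carries $r$. Each level at which $(U,V)$ is not exempt has a used bypass.*

*Proof.* Without a companion, put $V^*=V$. Otherwise put $V^*=V\varepsilon r^{-1}$, where $\varepsilon\in\{1,r,\ell^{-1}\}$ is carried by the companion arc. Since the bypasses are sealed, the shaft has value $U^{-1}V^*$ throughout. Each loop contributes a letter and its inverse, so $V^*$ has content $(\rho,\lambda)$.

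The content of $V$ is thus at least $(\rho,\lambda)$ in both coordinates. By (a), $U$ and $V$ start with different letters. Since $m\ge 3$, the words $V$ and $V^*$ start with the same letter. Hence $U^{-1}V^*$ is reduced and has length at least $2m$. The top filter now forces $(U,V^*)\in\mathcal T$.

With a companion, $V$ is one of $V^*$, $V^*r$, and $V^*r\ell$, and (b) excludes the last two. Finally, the filter of a non-exempt level cannot carry $U^{-1}V$. ∎

In this situation the valley *performs* $(U,V)$. Conversely, every transition can be routed, using one bypass of our choice at each non-exempt level and no other bypasses. To do so, match equal letters of $U$ and $V$ by loops, and send the first or last letter of the shaft through the chosen bypass.

By default, the outgoing cable of a valley has type $V$ if $V$ is unique, and is a filter for the words $V$ otherwise. Then (a) and (b) hold.

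### 3.2 Guarding a port

Let $g^-$ denote $g$ without its first letter. Put
$$w_0=\ell r\,r\ell\ell,\qquad w_1=\ell r\,\ell\ell r,\qquad u_0=r\ell\,r\ell\ell,\qquad u_1=r\ell\,\ell\ell r.$$
Fix a nonempty positive word $t$. The cables below consist of a *head*, which carries one of these four words, above a *tail* of type $t$.

**Definition 3.3** (Guard). Place rooms $H_0,T_1,H_1,T_2,H_2$ from left to right. Join consecutive rooms by filters for
$$\{w_0^-,w_1\},\qquad\{u_0,u_1^-\},\qquad\{u_0^-,u_1\},\qquad\{w_0,w_1^-\},$$
in this order. The head enters at $H_0$ and leaves $H_2$ through a filter for $\{w_0,w_1\}$. The tail visits only $T_1$ and $T_2$.

Above this row add a room $\alpha$, posts $\beta,\gamma,\delta$, and the arcs
$$T_1\alpha,\ \ \alpha H_0,\ \ \alpha\beta,\ \ \beta H_1,\ \ H_1\delta,\ \ \delta T_2,\ \ \gamma\delta,\ \ H_2\gamma,\ \ \beta\gamma.$$
This is drawn without crossings, with upper boundary $H_0,\alpha,\beta,\gamma,H_2$. The port of the guard enters at $\beta$ and exits at $\gamma$.

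The rooms $T_1$ and $T_2$ are the rooms of two valleys, possibly with companions. Their transitions are $(w_st,u_st)$ and $(u_st,w_st)$, respectively, for $s\in\{0,1\}$.

The valley $T_2$ has a restricted set of loops. Two loops of opposite directions cross each other, and $2(m-2)$ nested loops of alternating directions surround them. The value of its shaft therefore has the form
$$(x_1x_2Z)^{-1}(x_2x_1Z),\tag{1}$$
where $x_1$ is a forward letter or $1$, and $x_2$ is a backward letter or $1$. Both transitions can still be routed, with $x_1=r$ and $x_2=\ell$.

**Lemma 3.4.** *Suppose that the head and tail enter a guard with values $w_s$ and $t$, and that $T_1$ is ready.*

*(i) The valley $T_1$ performs $(w_st,u_st)$, and the tail leaves it with value $t$.*

*(ii) Suppose also that $T_2$ is ready and that the tail enters it with value $t$. Then $T_2$ performs $(u_st,w_st)$, and the head and tail leave the guard with values $w_s$ and $t$. The port is sealed, and it is blank if $s=1$.*

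*Conversely, both states can be routed. For $s=0$ the port may be blank or have either color.*

*Proof.* (i) Contract $\alpha$ into $T_1$. The incoming value is $w_st$, and the outgoing value is admitted by $\{ru_0t,u_1t\}$. This set satisfies (a). It satisfies (b) when $t$ ends in $\ell$, which we assume whenever there are companions. By Lemma 3.2, the outgoing value is $u_st$.

If $s=0$, the first filter cannot carry $w_0$, so $\alpha H_0$ is used. Since only one arc enters $\alpha$, the arc $\alpha\beta$ is blank. The second filter then carries $u_0$ and the tail carries $t$.

If $s=1$, the second filter and the tail cannot carry $u_1t$, so $\alpha\beta$ is used. By (NC), this arc carries $r$, and the filter carries a prefix of $u_1^-t$ of length at least four. That prefix starts with $\ell$, so it is $u_1^-$. Again the tail carries $t$.

(ii) *Case $s=0$.* If $\beta H_1$ were used, the value entering $H_1$ would be a forward letter followed by $u_0$. The third filter would then have to carry $u_0$, which it cannot. So $\beta H_1$ is blank.

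For the same reason $H_1\delta$ is used, and hence $\gamma\delta$ is blank. The incoming value of $T_2$ is $u_0t$. By Lemma 3.2, the fourth filter carries $w_0$ and the tail carries $t$. If $H_2\gamma$ were used, the head would leave $H_2$ with a backward letter followed by $w_0$. This has length six, which is impossible. Thus $\beta$ and $\gamma$ meet no used arcs other than the entry, $\beta\gamma$, and the exit. So the port is sealed.

*Case $s=1$.* The post $\beta$ is occupied by $\alpha\beta$, so the entry is blank. We claim that both $H_2\gamma$ and $\gamma\delta$ are used.

Suppose not, and count $\delta T_2$ as part of the incoming cable of $T_2$. The color R at $\beta$ continues to $H_1$, or through $\gamma$ and $\delta$ to $T_2$, or through $\gamma$ to the exit. So the incoming value $U$ of $T_2$ is $u_1t$ or $u_1^-t$. Its outgoing value $V$ is admitted by $\{w_0t,w_1^-t\}$.

If $U=u_1t$, Lemma 3.2 gives $V=w_1t$, which is not admitted. So $U=\ell\ell\ell r\,t$, which has content $(\rho-1,\lambda)$. Define $V^*$ as in Lemma 3.2. It has the same content as $U$. Since $V$ has at most $\lambda$ minus signs, we get $\varepsilon\ne\ell^{-1}$, and $V$ is positive. Hence $V$ arises from $w_0t$ by deleting at most one letter $r$.

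Map $r$ and $\ell$ to the $3\times3$ matrices $I+E_{12}$ and $I+E_{23}$. Let $a(g)$ be the $(1,3)$ entry of the image of $g$. For a positive word, $a$ counts the pairs consisting of an $r$ and a later $\ell$. Right multiplication by $r^{\pm1}$ preserves $a$. The element (1) is a conjugate of a commutator of letters, so it maps to $I$ or $I\pm E_{13}$. Therefore $|a(V)-a(U)|\le1$.

Now let $t$ contain $\mu$ letters $\ell$. Then
$$a(U)=\mu+a(t),\qquad a(w_0t)=4+2\mu+a(t).$$
Deleting one $r$ from $w_0t$ decreases $a$ by at most $2+\mu$. Hence $a(V)\ge a(U)+2$, a contradiction. This proves the claim.

It follows that the exit and $\beta\gamma$ are blank, and that $\beta H_1$ carries $r$. Count $\delta T_2$ as part of the outgoing cable of $T_2$. The incoming value is then $u_1t$. The outgoing value equals the value of the head leaving $H_2$ times the value of the tail. Lemma 3.2 completes the proof of (ii).

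For the converse, in state $0$ color $T_1\alpha H_0$ with L and $H_1\delta T_2$ with R. This leaves $\beta$ and $\gamma$ free. In state $1$ color $T_1\alpha\beta H_1$ with R and $H_2\gamma\delta T_2$ with L. The filters admit the remaining words. ∎

A *switch* is a guard together with two further valleys. The *chooser* precedes the guard and has transitions $(u_0t,w_st)$. The *eraser* follows it and has transitions $(w_st,u_0t)$. The switch is *open* if $s=0$.

Reversing all arcs and exchanging the two colors preserves routings and exchanges $r$ with $\ell$. This gives switches with a leftward port. We use these only without companions.

### 3.3 Climbing a hill

Fix $n$ and $b$. Divide $[n]$ into consecutive *blocks* of $b$ numbers, the last possibly shorter.

**Definition 3.5** (Relay). A *relay of height $j\le n$* is a network in a vertical strip, with one or two *passes*. Each pass has an input trunk and an output trunk, which cross opposite sides of the strip underground. A second pass runs opposite to the first. Along the upper boundary lie the *left ports* $1,\dots,j$ and then the *right ports* $j,\dots,1$. We require the following.

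**(R1)** In every routing in which the first input is proper, the first output is proper. If all inputs are proper, then all outputs are proper, all ports are sealed, and
$$\sum_{i\in I,\ i\le j}2^{-i}(x_i+y_i-1)\le0\quad\text{for every block }I.\tag{2}$$
Here $x_i,y_i\in\{0,1\}$ indicate whether the left port $i$ and the right port $i$ are used.

**(R2)** Let $\xi\in\{0,1\}^j$. Color some ports, using the left port $i$ only if $\xi_i=1$ and the right port $i$ only if $\xi_i=0$. This coloring extends to a routing with all trunks proper.

For a valley between two gadgets with such ports, the *shared level $i$* has no exempt transitions. Its bypasses are the right port $i$ of the left gadget and the left port $i$ of the right gadget. Levels are numbered upward, so these connections do not cross.

If the valley performs a transition, at least one bypass of each shared level is used. Consequently (2) *composes*. Suppose that gadgets of height $j$ satisfy (2) and are separated by such valleys, each with $j$ shared levels. Summing their inequalities gives (2) for the outermost ports.

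A *hill of height $j$* is a row of valleys traversed by a cable that comes out of the ground on the left and returns to it on the right. Between consecutive valleys stands an *inner relay*, and the cable passes above it. A valley between inner relays of heights $i$ and $i'$ has the shared levels $1,\dots,\min(i,i')$. The two outer sides count as height $0$. The hill has three parts.

- The *ascent* consists of switches $1,\dots,j$. The height of the inner relays rises from $i-1$ to $i$ at the eraser of switch $i$. That eraser has an additional level $i$, whose only bypass is the left port $i$ of the next inner relay.
- The *plateau* consists of any valleys, with inner relays of height $j$.
- The *descent* consists of switches $j,\dots,1$. The height falls from $i$ to $i-1$ at the chooser of switch $i$. That chooser has an additional level $i$, whose only bypass is the right port $i$ of the previous inner relay.

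At the additional levels, exactly the transition with $s=1$ is exempt. The ports of the hill are those of its switches.

The cables of ascents and descents will have content $(5,10)$ or $(3,6)$. Both contents allow switches of either direction, with a tail ending in $\ell$. So we may prescribe the directions of the ports of a hill. Where consecutive parts require different fixed words, we insert one or two valleys with a single transition each. Two are needed only when the first letters agree, and the intermediate word can then be chosen to end in $\ell$.

**Lemma 3.6.** *Suppose that the inner relays of a hill have sealed ports and satisfy (2). If the cable enters the ascent or the descent properly, it leaves that part properly, and the ports of that part are sealed. If this holds for both parts, and every plateau valley performs a transition, then the ports of the hill satisfy (2).*

*Conversely, fix a consistent sequence of plateau transitions. Every coloring of the ports of the hill as in (R2) extends to a routing that performs them and in which all trunks of the inner relays are proper.*

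*Proof.* The first assertion follows from Lemmas 3.2 and 3.4, applied from left to right.

The inner relays of height at least $i$ are consecutive, and they are separated by shared levels $i$. If the left port $i$ of the hill is used, its switch is open. The additional level then forces the use of the left port $i$ of the first of these relays. The same holds on the right. Hence the sum of $x_i+y_i-1$ over these relays is at least the corresponding quantity for the hill. Summing (2) over all inner relays proves the second assertion.

For the converse, open switch $i$ of the ascent if $\xi_i=1$, and switch $i$ of the descent otherwise. Put the other switches in state $1$. At a shared level $i$, take the right bypass if $\xi_i=1$ and the left bypass otherwise. Then apply (R2) to the inner relays. ∎

### 3.4 Storing a number

Put $c(0)=r\ell$ and $c(1)=\ell r$. Consider the words
$$W=\underline r\,\ell\,\underline r\,\ell\,r\,\ell^4,\qquad W_x=\ell^3\,c(x)\,\underline\ell\;\underline\ell\,r^2\quad(x\in\{0,1\}).$$
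They have content $(3,6)$, and each has two marked letters.

A *register of length $e\ge0$* is a sequence $C_0,Q_1,C_1,\dots,Q_{2e},C_{2e}$ of cables and valley rooms. It is drawn travelling upward, with cables read from left to right. The odd rooms have their shafts on the right, and the even rooms have them on the left. Later shafts reach the ground farther out.

- The cable $C_{2i}$ arises from a cable of type $W$ by replacing each marked arc with a fan of $2^i$ forward arcs.
- The cable $C_{2i-1}$ follows the pattern $W_x$. The factor $c(x)$ is represented by three arcs with signs $+,-,+$. Each marked letter is represented by a backward arc, a fan of $2^i$ forward arcs, and another backward arc.
- Odd rooms have the transitions $(W,W_x)$, and even rooms have $(W_x,W)$. To view an even room as a valley, read both its cables from right to left.

We next add chords. A chord $(y,y')$ joins gap $y$ of an incoming fan to gap $y'$ of the corresponding outgoing fan.

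For each transition, a chord has a *long word*. In an odd room this is $P^{-1}P'$, where $P$ and $P'$ are the prefixes of the incoming and outgoing words that end at the relevant marked letters. In an even room it is $SS'^{-1}$, where $S$ and $S'$ are the suffixes that begin at them. Long words are reduced. Their length does not depend on $x$, and in an odd room their sign word determines $x$.

A chord is *blocked* for some of the transitions. It admits all words shorter than its long words, and the long words of the transitions for which it is not blocked. The chords are as follows, for all $y$ in range.

| Room | Fans | Chord | Blocked |
|---|---|---|---|
| odd | first | $(y,2y)$ | if $x=1$ |
| odd | second | $(y,2y)$ | if $x=0$ |
| odd | both | $(y,2y+1)$ | always |
| even | both | $(y,y)$ | always |

These chords do not cross.

**Lemma 3.7.** *Suppose that $C_0$ is proper and that all valleys of the register are ready. Then each valley performs a transition, and $C_{2e}$ carries $W$ without cancellation. The used arcs $p_1$ and $p_2$ of its two fans satisfy*
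$$p_1+p_2\le2^e-1.$$
*Every pair satisfying this with equality can be attained.*

*Proof.* An odd cable has eight backward arcs, three of them at its start. So every subsequence with six minus signs starts with a minus sign. An even cable has six backward arcs, one of them at its end. Thus Lemma 3.2 applies to the rooms in turn, and (NC) applies to the even cables. Let $x_1,\dots,x_e$ be the bits chosen in the odd rooms.

The *height* of a gap is the product of the letters preceding it in its cable. The gap is *beyond* its marked letter if its height begins with the prefix of $W$ or $W_x$ that ends at that letter. If it is not beyond, then the product of the letters following the gap ends with the suffix that begins at that letter. Indeed, in the Cayley tree of the free group, the path from the height to the value of the cable must then traverse the marked edge.

Call a gap of an even cable *late* if it is beyond its marked letter. Call a gap of an odd cable *late* if it is not. Suppose that the incoming gap of a chord is late and its outgoing gap is not. In an odd room the two words start differently, and in an even room they end differently. So the value of the chord contains its long word as a factor, which a blocked chord does not admit. Thus a blocked chord passes lateness from its incoming gap to its outgoing gap.

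In $C_0$, both gaps numbered $0$ are late. Put $v=\sum_i x_i2^{e-i}$. By induction, gap $v$ of the second fan of $C_{2e}$ is late, and so is gap $2^e-1-v$ of its first fan. Hence $p_2\le v$ and $p_1\le2^e-1-v$.

Conversely, choose any bits. In $C_{2i-1}$ and $C_{2i}$, use the arc with binary number $x_1\cdots x_i$ in the second fan, and the complementary number in the first. In an odd cable, color that arc and the two adjacent backward arcs L, so that they carry $\ell\ell^{-1}\ell=\ell$. A gap is now late exactly when its number is at least that of the used arc. Each chord carries its long word, possibly without the first letter, the last letter, or both. The whole word occurs only when the incoming gap is late and the outgoing gap is not. By the table, this never happens at a blocked chord. ∎

### 3.5 Building a relay

**Theorem 3.8.** *For every $j\le n$, with any prescribed directions of the ports, there is a one-pass relay of height $j$. Its load is bounded by an absolute constant. It has size $2^bn^{O(\lceil j/b\rceil)}$ for $j\geq 1$, and it can be constructed in time polynomial in this bound.*

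*Proof.* We write $A_j$ for these relays, whatever their port directions. Along with them we construct two-pass relays $D_j$, whose ports all point in the direction of the second pass. The relays $A_0$ and $D_0$ consist of underground trunks only.

**Constructing $A_j$ from $D_0,\dots,D_j$.** Take a hill of height $j$ with the prescribed port directions and with inner relays $D_i$. Connect the first passes of the inner relays from left to right, and then their second passes from right to left. Then send the trunk over the hill. All words on this hill end in $\ell$, so its valleys need leftward ports, which the inner relays have. Properties (R1) and (R2) follow from those of the inner relays and from Lemma 3.6.

**Constructing $D_j$.** Write $j=B+q$, where $B$ is a multiple of $b$ and $1\le q\le b$. We use a row of hills of height $B$, with inner relays among $A_0,\dots,A_B$. The first pass runs through all inner relays from right to left. The second pass runs from left to right and is described below.

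Every valley placed between two hills has $B$ shared levels. All ports used by valleys get the directions that those valleys require. The remaining ports are rightward.

The second trunk climbs a hill $G_0$ and is converted on its plateau to the word $u_0\ell\,W$. Its first six arcs become the *upper cable*. The other nine become the *lower cable* and take the descent of $G_0$.

The upper cable runs through $2q$ rightward switches with tail $t=\ell$. They provide the left ports $B+1,\dots,j$ and the right ports $j,\dots,B+1$. Call their valleys $M_1,\dots,M_{8q}$. Each of these has a companion.

Define $e_0=0$. Let $e_i=e_{i-1}+1$ if $M_i$ is one of the first $q$ choosers, let $e_i=e_{i-1}-1$ if it is one of the last $q$ choosers, and let $e_i=e_{i-1}$ otherwise.

After $M_i$ come $e_i$ *plain hills* and then a hill $G_i$. The lower cable passes underground below $M_i$, runs over the plain hills, and climbs $G_i$. On the plateau of $G_i$ it runs through a register of length $e_i$. The odd valleys of this register are plateau valleys of $G_i$. Its even valleys stand between the preceding hills. With $e=e_i$, the order along the ground is
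$$G_{i-1},\ M_i,\ \text{hill},\ Q_{2e},\ \text{hill},\ Q_{2e-2},\ \dots,\ \text{hill},\ Q_2,\ G_i.$$

The first fan of $C_{2e}$ bends to the left and becomes the companion fan of $M_i$. The rest of $C_{2e}$ bends to the right and enters a new room $J_i$. From top to bottom, this room receives

- the tail arc leaving $M_i$,
- the companion arc of $M_i$, and
- the rest of $C_{2e}$.

On the right of $J_i$ there is a fan of $2^e$ backward arcs, and below it a cable of type $W$. The fan serves as the tail entering $M_{i+1}$. The cable of type $W$ takes the descent of $G_i$. For each $y$, a chord of $J_i$ joins gap $y$ of the incoming fan to gap $y$ of the outgoing fan. It admits the words of length at most three.

At the last hill we have $e_{8q}=0$. There the upper and lower cables join after $J_{8q}$ and descend together. The ports $1,\dots,B$ of $D_j$ are the left ports of $G_0$ and the right ports of $G_{8q}$.

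There are no crossings above the ground. The shafts of each register are nested, and the register lies below the upper cable between two consecutive valleys $M_i$. Each shaft between two hills faces the descent of one and the ascent of the other, and the lower cable passes it underground.

It remains to add chords to $M_i$. Number its incoming tail fan and its companion fan from top to bottom. For the companion fan this reverses the numbering in the register. A chord $(y,z)$ joins the gap below tail arc $y$ to the gap above companion arc $z$. Its long word for a transition $(U,V)$ is $U^{-1}Vr$, and blocking is defined as in Section 3.4.

Put $\tau=s$ for the first $q$ switches and $\tau=1-s$ for the last $q$. We use the chords in the following table, whenever both indices are in range. In the last column, $f_i$ and $g_i$ are the used arcs of the tail fan and the companion fan.

| Valley | Chords | Resulting constraint |
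|---|---|---|
| first $q$ choosers | $(y,2y+1)$ blocked if $\tau=0$; $(y,2y+2)$ always blocked | $g_i\le2f_i+\tau$ |
| last $q$ choosers | $(2z,z)$ blocked if $\tau=1$; $(2z-1,z)$ always blocked | $2g_i+\tau\le f_i$ |
| all others | $(y,y+1)$ always blocked | $g_i\le f_i$ |

To check the last column, suppose that $M_i$ performs a transition and that each fan has exactly one used arc. The chord $(y,z)$ carries its long word if $f_i\le y$ and $g_i\ge z$, and a shorter word otherwise. So the chord constraints are equivalent to the stated inequality.

**Property (R1) for $D_j$.** Suppose that the first input is proper. Then every inner relay has a proper output and sealed ports, and satisfies (2). Suppose that the second input is proper too. By Lemmas 3.2 and 3.6, both cables leave $G_0$ properly, and the ports of $G_0$ are sealed.

We proceed by induction on $i$. Assume that the lower cable has taken the descent of $G_{i-1}$ properly. Assume also that the upper cable reaches $M_i$ as prescribed, with exactly one used tail arc.

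By Lemma 3.6, the ports of the following plain hills and of the ascent of $G_i$ are sealed. So all valleys of the register are ready, and Lemma 3.7 applies. In particular, $M_i$ is ready. By Lemma 3.2 or Lemma 3.4, it performs a transition. Its outgoing tail carries $\ell$ and its companion arc carries $r$.

The incoming value of $J_i$ is therefore $\ell W$. Write its outgoing value as $SW'$, where $S$ is the value of the backward fan. Then $W'=S^{-1}\ell W$ has length at most nine. The word $S^{-1}$ has only the letters $r$ and $\ell^{-1}$, and $W$ starts with $r$. This forces $S=\ell$ and $W'=W$. Backward letters do not cancel each other, so exactly one arc of the fan is used. This completes the induction.

Thus the second output is proper, all ports are sealed, and all valleys perform transitions. For the blocks contained in $[B]$, inequality (2) follows from Lemma 3.6 by composition.

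For the last block, let $p_1,p_2$ be the final arcs of the register after $M_i$. Consider the chord of $J_i$ at gap $p_2$. The incoming letters above it have product $\ell r\ell r$. Since the chord does not admit this word, the used outgoing fan arc lies above it. By Lemma 3.7,
$$f_{i+1}\le p_2\le2^{e_i}-1-p_1=g_i.$$
Let $\tau_k$ and $\tau'_k$ belong to the left and right switches of port $B+k$. We have $f_1=g_{8q}=0$. Chaining the inequalities above with those in the table gives
$$\sum_{k=1}^q2^{q-k}\tau'_k\le\sum_{k=1}^q2^{q-k}\tau_k.$$
Only open switches have used ports, so $x_{B+k}\le1-\tau_k$ and $y_{B+k}\le\tau'_k$. This proves (2).

**Property (R2) for $D_j$.** Choose $\tau_k=\tau'_k=1-\xi_{B+k}$. Then the required switches are open. Choose all $f_i$ and $g_i$ so that the inequalities above are equalities. This is possible because the last $q$ choosers remove the binary digits appended by the first $q$, in reverse order.

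Route each register by Lemma 3.7 with $p_2=g_i$, and use the arc $p_2$ of the fan leaving $J_i$. Every chord of $J_i$ then carries $\ell r\ell$ or $r\ell r$. At the shared levels between hills, choose bypasses according to $\xi$, as in Lemma 3.6. That lemma extends the routing to all hills.

**Load and size.** In neither construction do we add an underground arc below an inner relay. A vertical line that avoids the inner relays meets, underground, at most three trunks and the loops of one valley. So the load does not grow with the recursion.

All filters have constant size, since all words defining them have bounded length. The relay $A_j$ has $O(n)$ inner relays and valleys. The relay $D_j$ has $O(b^2)$ hills, and hence $O(n^3)$ inner relays and valleys. Each valley has at most $n$ levels, and each room has $O(2^b)$ arcs and chords.

Let $\sigma_k$ be the largest size of a relay $A_j$ with $j\le kb$. Then
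$$\sigma_k\le O(n^4)\,(\sigma_{k-1}+n+2^b),$$
which gives the stated bound. The construction is explicit. ∎

## 4 Algorithmic consequences

### 4.1 Reading a formula

*Proof of Theorem 1.2.* We may assume that $\Phi$ has at least one clause and no empty clause. List its literal occurrences clause by clause, and repeat this list $\lceil n/b\rceil2^b$ times. Let $M$ be the total length.

Place one-pass relays $X_0,\dots,X_M$ of height $n$ in a row, with the port directions required below. Between $X_{i-1}$ and $X_i$ place a valley for the $i$th occurrence. The input trunk runs through the relays from right to left. It then comes out of the ground and traverses the valleys from left to right.

After valley $i$, the cable carries a word
$$c(i\bmod2)\;c(\varphi)\;c(\zeta)\;r^2\ell^7,\qquad \varphi,\zeta\in\{0,1\}.$$
Initially $\varphi=\zeta=0$. A transition chooses $\zeta$ freely, as the claimed value of the current variable. It sets $\varphi=1$ exactly when the claimed values have satisfied some literal of the current clause so far. At the last literal of a clause, only transitions with $\varphi=1$ are allowed. A final valley without levels converts the word to a fixed one and feeds the output trunk.

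Suppose that valley $i$ reads the variable $k$. It has the shared levels for all indices other than $k$. In place of level $k$ it has two levels.

- The first has the right port $k$ of $X_{i-1}$ as its only bypass. The transitions choosing $\zeta=1$ are exempt.
- The second has the left port $k$ of $X_i$ as its only bypass. The transitions choosing $\zeta=0$ are exempt.

If $\xi$ satisfies $\Phi$, claim the values of $\xi$ throughout. Use left ports of relays where $\xi_k=1$, and right ports where $\xi_k=0$. By (R2), this gives a routing with both trunks proper.

Conversely, take such a routing. By (R1) and Lemma 3.2, every valley performs a transition. Let $x^i,y^i\in\{0,1\}^n$ record the used ports of $X_i$. The levels give $x^i\ge\mathbf1-y^{i-1}$ in every coordinate. For a block $I$, put $\nu_I(x)=\sum_{k\in I}2^{-k}x_k$. By (2),
$$\nu_I(x^i)\ge\nu_I(\mathbf1-y^{i-1})\ge\nu_I(x^{i-1}).$$

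Each $\nu_I$ takes at most $2^b$ values. So there is a repetition of the list during which none of them increases. Since $\nu_I$ is injective on $\{0,1\}^I$, there is a single vector $\xi$ with
$$x^i=\mathbf1-y^{i-1}=\xi$$
for all valleys $i$ of this repetition. The two special levels force every claimed value to agree with $\xi$. Hence $\xi$ satisfies every clause.

The network has bounded load, and Theorem 3.8 bounds its size. Lemma 2.3 completes the proof. ∎

### 4.2 The lower bounds

*Proof of Theorem 1.1.* By Proposition 2.1, the digraphs of Theorem 1.2 exclude $K_h$ as a minor for $h=48(w+1)+6$.

For the first statement we reduce from Clique, which is W[1]-hard in the clique size $\kappa$ [3]. Given a graph with $p\ge2$ vertices, put $b=\lceil\log_2p\rceil$ and $n=\kappa b$. Each block of variables encodes a vertex. For every two blocks and every two codes that do not represent adjacent vertices, add a clause forbidding this pair. There are at most $\kappa^24^b$ clauses.

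Theorem 1.2 produces an equivalent instance in time $p^{O(1)}(\kappa b)^{O(\kappa)}$. This is at most $f(\kappa)p^{O(1)}$ for a computable function $f$. So a polynomial algorithm for 15-DDP on these digraphs gives $\mathsf{FPT}=\mathsf{W}[1]$.

The Exponential Time Hypothesis [5] excludes an algorithm of time $2^{o(n)}$ for 3-SAT with $n$ variables. We may assume that the formula has $O(n^3)$ clauses. Apply Theorem 1.2 with $b=\lceil\sqrt{n\log n}\,\rceil$. The construction time and the number $N$ of vertices are then $2^{O(\sqrt{n\log n})}$. A running time of $N^{o(\log N/\log\log N)}$ would therefore be $2^{o(n)}$. ∎

## 5 Conclusion

A single vortex of bounded width suffices to destroy the tractability of directed disjoint paths with a fixed number of terminals. Our reduction has superpolynomial size, so it does not prove NP-hardness.

We have not optimized the constants. It would be interesting to know whether 15 pairs can be replaced by two, and to find the least $h$ for which Theorem 1.1 holds.
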